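# A geometrically convergent spectral method for black hole excision data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a spectral method for elliptic systems in the exterior of two excised spheres and prove that its error with $N$ unknowns is at most $C\exp(-cN^{1/3})$. This rate is unaffected by logarithmic terms at infinity, and the constants are independent of the ratio of the two radii. We apply the method to the conformally flat thin sandwich equations with isolated horizon boundary conditions. For well separated black holes with any radius ratio, we prove that these equations have a locally unique solution and that the method converges to it. We also prove that the shift of an orbiting equal-mass binary contains a term $r^{-4}\ln r$. This term limits the double-domain method of Ansorg, and any polynomial expansion in $1/r$, to algebraic convergence. All results are analytical.

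## I. Introduction

Multi-domain spectral methods are the standard tool for computing binary black hole initial data [1–3]. In this paper we construct such a method for which geometric convergence can be proved, for orbiting black holes and uniformly in their radius ratio.

The data in question solve the five extended conformal thin sandwich equations [4] outside two spheres, on which quasi-equilibrium conditions are imposed [5]. Ansorg [3] covered this region with two domains derived from bispherical coordinates. For black holes at rest he observed geometric convergence, and argued that the gradients to be resolved grow only logarithmically with the radius ratio. For orbiting black holes the convergence slowed down at about ten digits, and the reason was left open. A similar effect in puncture data is due to logarithms associated with linear momentum [6].

A later version of the method [7] added a rescaling adapted to the mass ratio and showed geometric convergence over the resolutions computed. Current solvers use further domains and adaptive $hp$-refinement [8]. In all these works the rate is assessed numerically.

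Rigorous results are more limited. There are quasi-optimal Galerkin estimates for the four constraints on bounded domains [9] and a posteriori bounds for punctures [10]. The general $hp$-theory of point singularities gives the rate $\exp(-cN^{1/4})$ in three dimensions [11]. Existence with horizon boundary conditions is known for the four constraints [12]. With the lapse equation included, the maximum principle arguments break down [13] and solutions need not be unique [14]. We know of no existence theorem for the binary problem of [3,5].

We prove three results.

1. For every solution with natural fall-off and invertible linearization, the new scheme has error at most $C\exp(-cN^{1/3})$ (Theorem 1).
2. The boundary value problem of [3] has such a solution, with bounds independent of the radius ratio, if the black holes are well separated and the orbital velocity is small (Theorem 2).
3. For orbiting equal-mass data of this family, the expansions of [3] converge at most algebraically (Theorem 3).

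The central idea is to use $t=\ln r$ as radial coordinate about each hole and about infinity (Sections II and III). We show that the solution's radius of analyticity, both in $t$ and in the angles, grows linearly as one moves into these regions (Section IV). One can therefore use shells whose width in $t$ doubles while their angular resolution halves, so that all shells together cost a bounded multiple of the first (Section V). Section VI treats the quasi-stationary data.

Several tools are borrowed. Analyticity in $\ln r$ underlies double-exponential and reciprocal-log approximation [15]. Obtaining analyticity from the implicit function theorem is Angenent's parameter trick, a relative of complex scaling [16]. Least-squares residuals in Sobolev norms are used in spectral element methods [17]. The existence proof follows the usual pattern of gluing constructions [18].

## II. Logarithmic coordinates

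We take the distance between the centers $c_\pm=(\pm\frac12,0,0)$ as the unit of length and put $r_\pm=|x-c_\pm|$. The excised spheres have radii $0<\varrho_\pm\le\frac14$. Their exterior consists of the fixed *core*
$$\mathcal K=\{|x|\le2,\ r_\pm\ge\tfrac13\}$$
and three *necks*:

- two inner necks $\varrho_\pm\le r_\pm\le\frac13$, with $t=\ln(r_\pm/\varrho_\pm)$ and length $L=-\ln(3\varrho_\pm)$;
- the outer neck $|x|\ge2$, with $t=\ln(|x|/2)$ and length $L=\infty$.

In each neck, $r$ is the radius, $\omega$ the radial unit vector, and $d=\min(t,L-t)$ the *depth*. Sobolev norms in a neck refer to Cartesian components, to the derivatives $\mathsf D=(\partial_t,\nabla_\omega)$ and to the measure $dt\,d\omega$.

For $0<\delta<1$, let $X_\delta$ be the space of $H^2_{\rm loc}$ fields with finite norm
$$\|U\|_\delta^2=\|U\|^2_{H^2(\mathcal K)}+\sum_{\rm necks}\|e^{\delta d}\,\mathsf DU\|^2_{H^1}.\tag{1}$$
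Such a field has a limit $U_\infty$ at infinity, and $X^0_\delta$ denotes the subspace with $U_\infty=0$. Let $\bar U$ be the spherical mean at $t=L/2$ in an inner neck, and $\bar U=U_\infty$ in the outer one. The inequalities of Hardy in $t$, of Poincaré on $S^2$ and of Sobolev give
$$\sup|U|+\sum_{\rm necks}\|e^{\delta d}(U-\bar U)\|_{L^2}\le C\|U\|_\delta .\tag{2}$$
Throughout the paper, $C$ and $c$ are positive constants independent of $\varrho_\pm$.

We consider rotationally covariant systems for scalars and vectors,
$$A(U)\,\mathcal LU+Q(U)[\partial U,\partial U]=0.\tag{3}$$
Here $\mathcal L$ is a homogeneous, strongly elliptic second order operator with constant coefficients, and $A,Q$ are polynomials in the scalar unknowns. We prescribe $U_\infty$ and impose on the spheres
$$G_0(\omega,U)=0,\qquad G_1(\omega,U)+G_2(\omega,U)[\varrho_\pm\partial U]=0,\tag{4}$$
with polynomials $G_j$ of fixed degree.

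The left-hand sides of (3) and (4) form the residual $F(U)=(f,g_0,g_1)$. We measure it in the space $Y_\delta$ with squared norm
$$\|f\|^2_{L^2(\mathcal K)}+\sum_{\rm necks}\|e^{\delta d}r^2f\|^2_{L^2}+\sum_\pm\Big(\|g_0\|^2_{H^{3/2}(S^2)}+\|g_1\|^2_{H^{1/2}(S^2)}\Big).\tag{5}$$
After multiplication by $r^2$, the coefficients of (3) do not depend on $t$. By (2), the embedding $H^1\subset L^4$ and the trace theorem, $F:X_\delta\to Y_\delta$ is therefore a polynomial map with bounds independent of $\varrho_\pm$.

We call a solution *regular with bound $K$* if $F'(U):X^0_{1/2}\to Y_{1/2}$ is invertible, and if $\|F'(U)^{-1}\|$, $\|U\|_{3/4}$, $\sup|A(U)^{-1}|$ and the coefficients of the $G_j$ are all at most $K$.

## III. The Laplace equation in the necks

Harmonic functions in a neck are sums of $e^{-(l+1)t}Y_l^m$ and $e^{-l(L-t)}Y_l^m$. At depth $d$, only modes with $l\lesssim n/d$ exceed $e^{-n}$. Nonlinearities add terms $t^je^{-kt}$, which are singular in $1/r$ but entire in $t$. These two observations motivate the scheme.

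We shall use the following standard facts from the theory of weighted Sobolev spaces [19]. They concern operators $\mathcal L$ composed of $\Delta$ and the vector Laplacian $\Delta+\frac13\nabla\,{\rm div}$, and they hold for $0<\delta<1$.

**(L1)** Outside finitely many balls, consider $\mathcal L$ plus terms of order $j=0,1$ with smooth coefficients that are $O(r^{j-3})$. With boundary conditions satisfying the Lopatinski condition, this is a Fredholm operator $X^0_\delta\to Y_\delta$. Its kernel and index do not depend on $\delta$, and the lower order terms are compact. The Neumann problem for $\Delta$ and the Dirichlet problem for the vector Laplacian are isomorphisms.

**(L2)** On $\mathbb R^3$, continue the inner necks to the points $c_\pm$ and give them the weight $r_\pm^{-\delta}$. If $f$ has finite norm (5), its convolution $V$ with the fundamental solution of $\mathcal L$ has norm (1) at most $C\|f\|$. The weighted $L^2$ norm of $V-V(c_\pm)$ in the inner necks obeys the same bound.

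## IV. Stretching and twisting the necks

An *end shell* is a region $0\le d\le w$ at one end of a neck, with $\frac18\le w\le\min(1,L/2)$. An *interior shell* is a region $w\le d\le2w$ in one half of a neck, with $\frac12\le w\le L/4$.

Let $\mathcal J_i$ be the Lie derivative along rotations about the $i$-th axis through the center of the neck. On Cartesian components, $\mathcal J_i$ is the orbital operator $J_i$ plus a constant antisymmetric matrix of norm at most one.

**Lemma 1.** *Let $U$ be regular with bound $K$. Then $U$ has a bounded holomorphic extension to a complex neighborhood of $\mathcal K$. On every shell of width $w$,*
$$\|\partial_t^kU\|_{H^2}+\|\mathcal J_i^k(U-\bar U)\|_{H^2}\le C\,k!\,(C/w)^k,\qquad k\ge1.\tag{6}$$
*The neighborhood and all bounds depend only on $K$ and the system (3).*

*Proof.* On an interior shell, let $s$ be the distance in $t$ from the adjacent end of the neck. Put $\zeta=w\,\zeta_0(s/w)$, where $\zeta_0$ is a fixed bump function supported in $(\frac12,3)$ and equal to one near $[1,2]$. Then $\zeta'$ and $\zeta''$ are uniformly bounded. For small real $\tau$, define a stretch and a twist by
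$$T_\tau U=U(t+\tau\zeta,\omega)\qquad\text{and}\qquad T_\tau U=\bar U+e^{\tau\zeta\mathcal J_i}(U-\bar U).$$

In either case $V=T_\tau U$ solves a transformed problem $F_\tau(V)=0$ with $F_0=F$. For the stretch, $\partial_t$ is replaced by $(1+\tau\zeta')^{-1}\partial_t$. The twist preserves $\bar U$, and by covariance $\partial_t$ is replaced by $\partial_t-\tau\zeta'\mathcal J_i$ acting on $V-\bar V$. Here we use that $A$ and $Q$ involve only scalars.

The possibly large function $\zeta$ thus enters only through $\zeta'$ and $\zeta''$. By (2), $F_\tau(V)\in Y_{1/2}$ is holomorphic and uniformly bounded for complex $|\tau|<c$ and $\|V-U\|_{1/2}<1$.

The implicit function theorem gives a locally unique solution $V_\tau\in U+X^0_{1/2}$, holomorphic and bounded on a disc whose radius depends only on $K$. Since $T_\tau U\to U$ in $X_{1/2}$ as $\tau\to0$, we have $V_\tau=T_\tau U$ for small real $\tau$. On the shell, the $k$-th derivative of $V_\tau$ at $\tau=0$ is therefore $w^k\partial_t^kU$ or $w^k\mathcal J_i^k(U-\bar U)$. Cauchy's estimate yields (6).

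Next take a point of the core or of an end shell at a fixed relative distance from the excised spheres. Rescale so that $r$ is of order one there. The same argument applies to $U(x+\tau\zeta(x))$, with $\tau\in\mathbb C^3$ and a fixed bump function $\zeta$. It gives a bounded holomorphic extension of uniform radius.

At an excised sphere we use the twist with $\zeta=1$ near $t=0$. The boundary conditions are then rotated by the angle $\tau$, so they too are holomorphic and bounded in $\tau$. Taking traces shows that the Cauchy data $U,\partial_tU$ at $t=0$ are analytic, with uniform bounds.

By elliptic regularity for the Dirichlet problem, $U$ is smooth up to the sphere. A smooth solution of an analytic strongly elliptic system with analytic Dirichlet data on an analytic boundary is analytic up to that boundary [20]. Hence $U$ coincides with the Cauchy–Kovalevskaya solution for its Cauchy data, whose radius and bound in the variable $x/\varrho_\pm$ are uniform. This covers the end shells, where (6) again follows from Cauchy's estimate. ∎

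## V. The numerical scheme

Let $n$ be the expansion order. In each neck put $h=\min(n,L/2)$, and let $j\ge0$ be the least integer with $2^{-j}h\le1$. From each finite end of the neck, place interfaces at the depths
$$0,\quad 2^{-j}h,\quad 2^{1-j}h,\quad\dots,\quad h/2,\quad h.$$
This produces shells of the two kinds considered above. The trial space $\mathcal V_n$ consists of all $C^1$ fields whose Cartesian components are

1. on the core, polynomials in $x$ of degree at most $n$;
2. on a shell of width $w$, sums of Chebyshev polynomials in $t$ of degree at most $n$ times harmonics $Y_l^m$ with $l\le n/\max(1,w)$;
3. constant where $d>n$, and equal to $U_\infty$ there in the outer neck.

Since the widths double, the number of unknowns is
$$N\le Cn^3+C\sum_{1\le2^i\le n}n\,(2^{-i}n+1)^2\le Cn^3.\tag{7}$$

We solve the equations by Newton steps in the least-squares sense:
$$V_{k+1}=\operatorname*{argmin}_{V\in\mathcal V_n}\ \big\|F(V_k)+F'(V_k)(V-V_k)\big\|_{Y_{1/2}}.\tag{8}$$
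For $V_k\in\mathcal V_n$ the residual is piecewise polynomial and vanishes for $d>n$. Product Gauss rules, with weight $e^d$ in the shells, therefore evaluate (8) exactly. The integral over the core is a difference of integrals over three balls.

**Lemma 2.** *If $U$ is regular with bound $K$, then $\inf_{V\in\mathcal V_n}\|U-V\|_{1/2}\le Ce^{-cn}$.*

*Proof.* We may assume that $n$ is large. Consider a shell of width $w\le n/5$. Its angular cutoff $l_0$ satisfies $l_0\ge5$ and $wl_0\ge n/8$. We use a rotation invariant $H^2$ norm, in which $\mathcal J_i$ is skew-adjoint and commutes with the orthogonal projections on each $l$.

Let $R$ be the part of $U$ with $l>l_0$. Since $\sum_i\|J_iR\|^2\ge l_0^2\|R\|^2$, there is an $i$ with
$$\|\mathcal J_iR\|\ge(l_0/\sqrt3-1)\|R\|\ge(l_0/3)\|R\|.$$
The spectral theorem and Jensen's inequality give $\|\mathcal J_i^kR\|\ge(l_0/3)^k\|R\|$. By (6), $\|R\|\le C(Ck/n)^k$, which is exponentially small in $n$ when $k$ is a small multiple of $n$.

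By (6) again, $U$ is a bounded holomorphic function of $t$, with values in $H^2(S^2)$, within distance $cw$ of the shell's interval. Its Chebyshev series thus converges at a geometric rate independent of $w$. Altogether, truncation leaves an unweighted $H^2$ error at most $Ce^{-c_0n}$.

The same bound holds on the core. Indeed, by the Bernstein–Walsh–Siciak theorem [21], bounded holomorphic functions on a fixed complex neighborhood of a compact set in $\mathbb R^3$ are approximated on that set by polynomials at a uniform geometric rate. Markov's inequality extends this to derivatives.

To account for the weight $e^{d/2}$, put $\theta=\min(c_0,\frac15)$. If $L/2\le\theta n$, we use the truncated series on all shells. Otherwise we choose an interface at depth $h'\in(\theta n/2,\theta n]$, and use the truncated series for $d\le h'$ and the constant $\bar U$ for $d\ge h'$. The weighted error of the series is at most $Ce^{-c_0n/2}$. That of the constant is at most $Ce^{-h'/4}\|U\|_{3/4}$.

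It remains to make the approximant $C^1$. By the trace theorem and (2), the weighted jumps of its value and radial derivative at each interface are exponentially small. They contain only harmonics up to the larger of the two adjacent cutoffs; for the core polynomials this cutoff is $n$. We remove them by adding cubic Hermite polynomials in $t$ on an adjacent shell with that cutoff, without changing the data at its other face. This costs only a fixed power of $n$. ∎

**Theorem 1.** *Let $U$ be regular with bound $K$. There are constants $C,c,\varepsilon,n_0$, depending only on $K$ and the system (3), such that for $n\ge n_0$ and any starting field $V_0\in U+X^0_{1/2}$ with $\|V_0-U\|_{1/2}\le\varepsilon$, the iteration (8) is well defined and*
$$\|V_k-U\|_{1/2}\le C\big(e^{-cn}+2^{-2^k}\big).\tag{9}$$
*After $O(\ln n)$ steps the error is thus at most $C\exp(-cN^{1/3})$, in the norm (1) and uniformly on the whole exterior.*

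*Proof.* Put $e_k=\|V_k-U\|_{1/2}$. If $e_k$ is small, $F'(V_k)$ is invertible with inverse bounded by $2K$, so (8) has a unique minimizer. Taylor's formula gives
$$F(V_k)+F'(V_k)(V-V_k)=F'(V_k)(V-U)+O(e_k^2).$$
Comparing the minimizer with the approximant of Lemma 2, we find $e_{k+1}\le C_1(e^{-cn}+e_k^2)$. Hence $E_k=2C_1e_k$ obeys $E_{k+1}\le\max(4C_1^2e^{-cn},E_k^2)$, and (9) follows by induction. The last statement follows from (7) and (2). ∎

In an orthonormal basis of the trial space, the linear problems (8) have condition numbers bounded independently of $n$ and $\varrho_\pm$, because $F'(V_k)$ and its inverse are bounded.

## VI. Quasi-stationary excision data

### A. Thin sandwich equations and boundary conditions

As in [3], we take maximal, conformally flat data for corotating black holes. Let $\psi$ be the conformal factor, $\alpha$ the lapse, $\chi=\alpha\psi$ and $\sigma=\psi^7/\chi$. The corotating shift is $\beta+\Omega\,e_3\times(x-x_0)$, where the rotation axis passes through a point $x_0$ with $|x_0|\le1$. Put
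$$(\mathbb L\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\tfrac23\delta_{ij}\partial_k\beta_k,\qquad\tilde A=\tfrac12\sigma\,\mathbb L\beta .$$
The equations for $U=(\psi,\chi,\beta)$ are
$$\Delta\psi=-\tfrac18\psi^{-7}|\tilde A|^2,\qquad\Delta\chi=\tfrac78\chi\psi^{-8}|\tilde A|^2,\qquad\partial_j\tilde A_{ij}=0,\tag{10}$$
with $U_\infty=(1,1,0)$. On the horizons we require [3,5]
$$\partial_r\psi+\frac{\psi}{2r}+\frac{\tilde A_{rr}}{4\psi^3}=0,\qquad\partial_r\chi=0,\qquad\beta=\frac{\chi}{\psi^3}\,\omega-\Omega\,e_3\times(x-x_0).\tag{11}$$

Clearing denominators gives a problem of the form (3), (4). In this section we normalize $F$ instead so that $A=1$, and keep the denominators in (11). At a solution with $\psi,\chi\ge c$, the two linearizations differ by multipliers that are bounded on $Y_\delta$ together with their inverses. Regularity is therefore the same for both.

### B. A single black hole

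For one hole and $\Omega=0$, a solution $U_S$ is given by a maximal slice of the Schwarzschild spacetime [5,22]. In this subsection the horizon has unit areal radius, $y\in(0,1]$ is the inverse areal radius, and a prime on a function means $\partial_t$. Then $y(0)=1$ and
$$y'=-\alpha y,\quad\alpha^2=1-y+a^2y^4,\quad r\psi^2=\frac1y,\quad\beta=ay^3r\omega,\quad r^3\tilde A=a\,{\rm diag}(-2,1,1).$$
The condition $\chi'(0)=0$ reads $3a^2+a=1$. Thus
$$a=\tfrac16(\sqrt{13}-1)=0.4342\ldots,\qquad 0.188<a^2<0.19,\qquad a\le\alpha\le1 .$$

Let $\mathcal A$ be the linearization of $F$ at $U_S$. We use the spaces of Section II for a single infinite neck with $d=t$.

**Lemma 3.** *The map $\mathcal A:X_\delta^0\to Y_\delta$ is an isomorphism for $0<\delta<1$. If a constant vector $-\nu$ is added to the boundary value of $\beta$, the linearized solution has $\oint\delta(\sigma\mathbb L\beta)\cdot\omega\,dS=\mu\nu$ with $\mu>0$.*

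*Proof.* Put $u=\delta\psi/\psi$, $v=\delta\chi/\chi$, $b=\delta\beta$ and
$$B=r^3\delta\tilde A=\frac{\mathbb Lb}{2\alpha y^3}+a(7u-v)\,{\rm diag}(-2,1,1),\qquad p=B_{rr}.\tag{12}$$
The tensor $r^{-3}B$ is divergence free. For a mode of total angular momentum $l$, with $\Lambda=l(l+1)$ and $S=y^3(6a^2u+\frac34ap)$, the scalar equations become
$$(u'/y)'-\Lambda u/y=S,\qquad(\alpha^2v'/y)'-\Lambda\alpha^2v/y=-7\alpha^2S.\tag{13}$$
At $t=0$ we have
$$u'+2au+\tfrac14p=0,\qquad v'=0,\qquad b=a(v-3u)\,r\omega.\tag{14}$$

*Step 1: the index is zero.* Multiply $p$ in (14) by $\lambda\in[0,1]$, and consider the principal part on a half space with tangential wave vector $k\ne0$. Decaying solutions have $v=0$ and $u'=-|k|u$.

The shift with purely normal boundary value is $He_t-\frac18\nabla(tH)$, with $H$ harmonic. At the boundary it satisfies $(\mathbb Lb)_{tt}=-\frac87|k|b_t$. With $b_t=-3au$ this gives $p=\frac{12}7|k|u$, and the first condition becomes $(1-\frac37\lambda)|k|u=0$.

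The Lopatinski condition thus holds for every $\lambda$. At $\lambda=0$ the principal part is triangular and invertible by (L1). So $\mathcal A$ has index zero.

It remains to show that the kernel is trivial. By (L1) its elements decay faster than $r^{-3/4}$, so no boundary terms arise at infinity below.

*Step 2: $l=0$.* Here $p$ is constant. The function $W=u+p/(8a)$ solves $(W'/y)'=6a^2y^3W=S$ with $W'(0)=-2aW(0)$. If $W(0)=0$, then $W$, $u$, $p$, $v$ and $b$ vanish in turn. Otherwise we normalize $W(0)=1$, and differentiation confirms that
$$W=1-2a^2\alpha\int_y^1\eta^3\alpha(\eta)^{-3}d\eta .$$

On $[\frac12,1]$ we have $\alpha^2\ge a^2+(1-4a^2)(1-y)\ge a^2y^{-2/3}$, by convexity and comparison at the endpoints. On $[0,\frac12]$ we have $\alpha^2\ge\frac12$. Hence $W\ge1-\frac2{5a}-\frac{\sqrt2a^2}{16}>0$. So $S>0$, and (13) gives $W'\ge-2ay$ and $v'\le0$.

Write $b=f\,r\omega$. By (12), $f'=-\frac12(y^3)'\,[p+2a(7u-v)]$. Integrating by parts, with $f(\infty)=0$ and $f(0)=a(v-3u)(0)$, we obtain
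$$4=4W(0)=\int_0^\infty y^3(v'-7W')\,dt\le14\int_0^\infty\alpha y^4dt=\tfrac72 ,$$
a contradiction.

*Step 3: $l\ge1$.* Test the momentum constraint with $b$, and the equations (13) with $u$ and $v$. With normalized harmonics this gives
$$\int\alpha y^3\big[|B|^2-3ap(v-7u)\big]dt+ap(v-3u)\big|_0=0,\tag{15}$$
$$\int\big[(u'^2+\Lambda u^2)/y+Su\big]dt-\big(2au^2+\tfrac14pu\big)\big|_0=0,\tag{16}$$
$$\int\alpha^2\big[(v'^2+\Lambda v^2)/y-7Sv\big]dt=0.\tag{17}$$
Here $|B|^2$ is integrated over $S^2$. The tensor $B$ is trace free, and its mixed components have angular divergence $-p'$. Hence $|B|^2\ge\frac32p^2+2p'^2/\Lambda$.

We add (15), $12a$ times (16) and $16/(21a)$ times (17). The boundary terms of the sum equal
$$\int\big(6ay^3pu+24a^2yu^2-ay^7pv\big)'dt.$$
Introduce $z=ay^4/\alpha\in(0,1]$ and
$$(\hat p,\hat p_1)=\sqrt{\alpha y^3}\,(p,p'),\qquad(\hat u,\hat u_1)=\sqrt{\frac{12a}y}\,(u,\,u'+2ay^2u),\qquad(\hat v,\hat v_1)=\frac{4\alpha\,(v,v')}{\sqrt{21ay}} .$$
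The total integrand is then at least
$$\begin{aligned}&\tfrac32\hat p^2+\tfrac2\Lambda\hat p_1^2+\hat u_1^2+\hat v_1^2+\big[\Lambda-2ay^2(\alpha-ay^2)\big]\hat u^2+\Lambda\hat v^2\\&+\sqrt{3z}\,(\hat p\hat u_1+\hat p_1\hat u)-\tfrac14\sqrt{21z^3}\,(\hat p\hat v_1+\hat p_1\hat v)\\&+2M_{12}\hat p\hat u+2M_{13}\hat p\hat v-4\sqrt7\,\alpha^2z\,\hat u\hat v,\end{aligned}\tag{18}$$
where
$$M_{12}=\tfrac14\sqrt{3z}\,(\alpha+3a-4ay^2)\ge0,\qquad M_{13}=-\tfrac18\sqrt{21z}\,(4\alpha+3a-7ay^4)\le0 .$$

Complete the squares in $\hat p_1,\hat u_1,\hat v_1$. In the remainder, the coefficient of $\Lambda$ is
$$\hat u^2+\hat v^2-\tfrac18\big(\sqrt{3z}\,\hat u-\tfrac14\sqrt{21z^3}\,\hat v\big)^2\ge0 .$$
It therefore suffices to treat $\Lambda=2$. The remainder is then a quadratic form in $(\hat p,\hat u,\hat v)$ whose matrix $M$ has the further entries
$$\begin{aligned}M_{11}&=\tfrac32-\tfrac34z-\tfrac{21}{64}z^3,&M_{22}&=2-\tfrac34z-2ay^2(\alpha-ay^2),\\M_{33}&=2-\tfrac{21}{64}z^3,&M_{23}&=-\sqrt7\,\big(2\alpha^2z-\tfrac3{16}z^2\big)\le0 .\end{aligned}$$

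From $1-y^8\ge8y^4(1-y)$ and $8a^2>1$ we get $\alpha y^2\le a$, and hence $\alpha^2z\le a^2z^{1/3}$. Since $z^{1/3}(1-z)<0.473$, it follows that $\alpha^2z(1-z)<0.09$.

Moreover $\alpha-ay^2\le\alpha-ay^4=\alpha(1-z)$. The brackets in $M_{12}$ and $M_{13}$ are thus at most $4\alpha(1-z)$ and $7\alpha(1-z)$. Using $z^{1/3}\le(2+z)/3$ in $M_{23}$, we arrive at
$$M_{11}>\tfrac32(1-z),\qquad M_{22}\ge\tfrac54,\qquad M_{33}\ge\tfrac53,$$
$$M_{12}^2\le0.27(1-z),\qquad M_{13}^2\le1.45(1-z),\qquad|M_{23}|\le0.73 .$$

The lower $2\times2$ block is positive definite, because $M_{23}^2\le0.26\,M_{22}M_{33}$. As $M_{12}M_{13}M_{23}\ge0$, its Schur complement is at least
$$M_{11}-\frac{M_{12}^2/M_{22}+M_{13}^2/M_{33}}{0.74}\ \ge\ M_{11}-1.47(1-z)>0 .$$
So (18) is positive definite, and $p=u=v=0$. Then (15) gives $B=0$. Thus $b$ is a decaying conformal Killing field and vanishes.

*Step 4: the sign of $\mu$.* The flux is a multiple of $\nu$ by rotational covariance. The datum $-\nu$ is an $l=1$ mode, and it changes the right-hand side of (15) to $\frac12\mu|\nu|^2$. Step 3 then gives $\mu\ge0$. If $\mu=0$, it gives $u=v=b=0$, which contradicts the boundary condition. ∎

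### C. Two black holes

Let $U_\pm$ be the solution $U_S$ centered at $c_\pm$ and scaled to the coordinate radius $\varrho_\pm$. Put $U^0=U_++U_--U_\infty$ and $\varrho=\max\varrho_\pm$.

**Theorem 2.** *There are constants $\varepsilon_0$ and $K$ such that, whenever $\varrho\le\varepsilon_0$ and $|\Omega|\le\varepsilon_0$, the problem (10), (11) has a solution with $\psi,\alpha>0$ and*
$$\|U-U^0\|_{3/4}\le C(\varrho+|\Omega|).\tag{19}$$
*It is unique in a ball of fixed radius about $U^0$ and is regular with bound $K$. The iteration (8) started at $U^0$ satisfies (9), with constants independent of $\varrho_+$, $\varrho_-$, $\Omega$ and $x_0$.*

*Proof.* Let $\delta\in\{\frac12,\frac34\}$. In an inner neck, the contribution of the other hole to $U^0$ is $O(\varrho)$, and its $\mathsf D$-derivatives are $O(\varrho e^{-d})$. Consequently
$$\|F(U^0)\|_{Y_\delta}\le C(\varrho+|\Omega|).$$
Up to operators of norm $O(\varrho)$, $F'(U^0)$ equals the single-hole operator $\mathcal A_\pm$ in the inner necks, and $\mathcal L$ elsewhere.

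We construct an approximate right inverse. Split a datum of unit norm in $Y_\delta$ as $f_0+f_++f_-$, where $f_\pm$ comprises the boundary data and the part with $t\le L/2$ of the respective inner neck. With (L2) and Lemma 3, put
$$W_0=\mathcal L^{-1}f_0,\qquad W_\pm=\mathcal A_\pm^{-1}\big(f_\pm-\mathcal A_\pm[W_0(c_\pm)]\big),\qquad W=W_0+W_++W_- .\tag{20}$$
This is possible because $\mathcal A_\pm$ maps constants boundedly into $Y_\delta$: its zeroth order coefficients, multiplied by $r^2$, are $O(e^{-2t})$.

Outside its own neck, $W_\pm$ has norm $O(\varrho^\delta)$. On the core and the outer neck this follows from its weight. On the ball about the other center, interior estimates give a $C^2$ bound $O(\varrho^\delta)$, so its $\mathsf D$-derivatives there are $O(\varrho^\delta e^{-d})$. In particular $\|W\|_\delta\le C$.

In an inner neck,
$$\mathcal A_\pm W=f_\pm+\mathcal A_\pm\big[W_0-W_0(c_\pm)\big]+\mathcal A_\pm W_\mp .$$
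The last term is $O(\varrho^\delta)$. The middle term consists of $f_0$, of boundary terms that are $O(\varrho^\delta)$ by (L2), and of lower order terms with coefficients $O(e^{-t})$. The latter have norm at most
$$C\sup_t e^{-t+\delta d-\delta(L-t)}\le Ce^{-L/2}\le C\varrho^{1/2}.$$

Thus (20) is a right inverse of $F'(U^0)$ up to $O(\varrho^{1/2})$, and a Neumann series gives an exact one with uniformly bounded norm. The deformation in Step 1 above shows that $F'(U^0)$ has index zero, since the Lopatinski condition is open. Hence $F'(U^0)$ is uniformly invertible.

On a fixed ball about $U^0$, the functions $\psi,\chi$ are bounded below and $F''$ is uniformly bounded. The contraction principle with $\delta=\frac34$ gives existence, local uniqueness and (19). The case $\delta=\frac12$ gives regularity. After decreasing $\varepsilon_0$, Theorem 1 applies with $V_0=U^0$. ∎

The range of $\Omega$ contains the Keplerian value, which is of order $\varrho^{1/2}$, for all sufficiently small $\varrho$.

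Physical quantities inherit the bound (9). Each horizon area $\varrho_\pm^2\oint\psi^4d\omega$ is obtained with this *relative* error, however small the hole is. By Gauss's theorem, the ADM and Komar masses are fluxes through $|x|=2$ plus integrals of the right-hand sides of (10) over the outer neck. These expressions are Lipschitz continuous in $\|\cdot\|_{1/2}$, because $|\partial\beta|^2d^3x=2e^t|\mathsf D\beta|^2dt\,d\omega$. Their absolute errors therefore obey (9) as well.

### D. Example: equal black holes in orbit

We finally consider the type of configuration for which slower convergence was observed in [3].

**Theorem 3.** *There is an $\varepsilon_1>0$ such that, if $\varrho_+=\varrho_-=\varrho$, $x_0=0$ and $\varrho^{3/4}\le|\Omega|\le\varepsilon_1$, the $l=2$ part of $\beta$ contains a nonzero term $r^{-4}\ln r$ at infinity. Consequently, no sequence of expansions of order $n$ in the coordinates of [3], or in $1/r$ and the angles, converges uniformly to $U$ faster than every power of $1/n$.*

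*Proof.* By local uniqueness, $\psi$ and $\chi$ are even and $\beta$ is odd under $x\to-x$.

*Step 1: decay.* Let $r_*=\min r_\pm$. By (19) and interior regularity, $r_*|\partial U|\le C(\varrho/r_*+\varepsilon_1)$ for $r_*\ge2\varrho$, and $\partial U=O(r^{-7/4})$ at infinity. Cut off $U-U_\infty$ between $r_*=T\varrho$ and $2T\varrho$, and represent the result by the fundamental solution. For $r_*\ge2T\varrho$ this gives
$$|\partial U(x)|\le\frac{C_T\,\varrho}{r_*^2}+C\int_{r_*\ge2T\varrho}\frac{|\partial U(x')|^2}{|x-x'|^2}\,d^3x' .$$

The supremum $Z$ of $\varrho^{-3/4}r_*^{7/4}|\partial U|$ over this region is finite and satisfies $Z\le C_T+C(T^{-1}+\varepsilon_1)Z$. For large fixed $T$ and small $\varepsilon_1$ it is therefore uniformly bounded.

The source is now $O(\varrho^{3/2}(r_*+\varrho)^{-7/2})$, and the representation yields the first estimate below. That estimate improves the source to $O(\varrho^2(r_*+\varrho)^{-4})$. The source of $\beta$ is odd and has no monopole, which yields the second:
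$$|U-U_\infty|+r_*|\partial U|\le\frac{C\varrho}{r_*},\qquad|\beta|+r|\partial\beta|\le\frac{C\varrho\ln r}{r^2}\quad(r=|x|\ge2).\tag{21}$$

*Step 2: the $l=2$ amplitude.* Let $\xi=\nabla(x_1x_2)$. The vector field $\sigma\mathbb L\beta\cdot\xi-\mathbb L\xi\cdot\beta$ has divergence $(\sigma-1)\,\mathbb L\beta:\nabla\xi$. By (21), and by the $H^2$ bound near the horizons, the integral of this divergence is $O(\varrho^2|\ln\varrho|)$. The flux at infinity is therefore
$$\Sigma=\sum_\pm\Pi_\pm\cdot\xi(c_\pm)+O(\varrho^2|\ln\varrho|),\qquad\Pi_\pm=\oint_{r_\pm=\varrho}\sigma\mathbb L\beta\cdot\omega\,dS .$$

Up to $O(\varrho)$, the residual $F(U^0)$ consists of the constants $\nu_\pm=\pm\frac12\Omega e_2$ in the shift condition. Furthermore $U-U^0=-F'(U^0)^{-1}F(U^0)+O(\Omega^2)$, and $\Pi$ vanishes for $U_S$. Lemma 3 and (20) give
$$\Pi_\pm=\varrho\big[\mu_0\nu_\pm+O(\varrho+\varrho^{1/2}|\Omega|+\Omega^2)\big],$$
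where $\mu_0>0$ is the value of $\mu$ for unit coordinate radius. Since $|\Omega|\ge\varrho^{3/4}$, we conclude that $\Sigma=\frac12\mu_0\varrho\Omega\,(1+o(1))$ as $\varepsilon_1\to0$. In particular $\Sigma\ne0$.

*Step 3: resonance.* By (21), the sources of $\psi$ and $\chi$ are $O(r^{-6}\ln^2r)$. Since both functions are even,
$$\psi=1+m/r+O(r^{-3}),\qquad\chi=1-\tilde m/r+O(r^{-3}),$$
and these expansions may be differentiated once. We have $m>0$, because $\psi$ is superharmonic and exceeds one on the horizons.

With $\sigma_0=(1+m/r)^7/(1-\tilde m/r)$, the momentum constraint becomes ${\rm div}(\sigma_0\mathbb L\beta)=O(r^{-7}\ln r)$. Write
$$\gamma=\partial_t\ln\sigma_0=\frac{\gamma_1}r+\frac{\gamma_2}{r^2}+\dots,\qquad\gamma_1=-(7m+\tilde m),\qquad\gamma_2=7m^2-\tilde m^2 .$$
Project $\beta$ on the mode $r(fY\omega+g\nabla_\omega Y)$ with $Y=\omega_1\omega_2$. Up to terms $O(r^{-6}\ln r)$,
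$$(\partial_t+3+\gamma)(2f'+6g)=9(f+g'),\qquad3(\partial_t+3+\gamma)(f+g')=2f'+18g .$$
This system has a regular singular point at infinity, with indicial matrix
$$P(\lambda)=\begin{pmatrix}2\lambda^2+6\lambda-9&18-3\lambda\\\lambda+9&3\lambda^2+9\lambda-18\end{pmatrix}$$
and exponents $2,0,-3,-5$. By the Frobenius method and variation of constants, its decaying solutions are
$$(f,g)=s\Big[(3,1)\,r^{-3}+\gamma_1\big(\tfrac12,\tfrac5{12}\big)r^{-4}+\kappa\,(3,-1)\,r^{-5}\ln r\Big]+O(r^{-5}).\tag{22}$$

At order $r^{-5}$, the vector $(12\gamma_2+\frac32\gamma_1^2,\ \frac72\gamma_1^2)-\kappa\,(-39,24)$ must lie in the range of $P(-5)$, which is orthogonal to $(4,-11)$. Hence
$$\kappa=\frac{65\gamma_1^2-96\gamma_2}{840}=\frac{359m^2+130m\tilde m+23\tilde m^2}{120}>0,$$
the quadratic form being positive definite. The field $\xi$ belongs to the same mode, so $s=0$ would imply $\Sigma=0$. The logarithm is therefore present.

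*Step 4: convergence.* If expansions converged faster than every power of $1/n$, the inequalities of Markov and Bernstein would make $\beta$ smooth on the closed spectral domains. Near infinity, the spectral coordinates of [3] are smooth functions of $r^{-1/2}$ and of the polar angles on each closed hemisphere. So $f$ would have an asymptotic expansion in powers of $r^{-1/2}$ alone, contrary to (22). The same argument applies to the coordinate $1/r$. ∎

This logarithm occurs although the total linear momentum vanishes. It appears only at order $r^{-4}$, which is consistent with the geometric convergence seen at moderate resolution in [3,7].

## VII. Conclusions

We have constructed a spectral scheme for excision data that reaches accuracy $\epsilon$ with $O(|\ln\epsilon|^3)$ unknowns and $O(\ln|\ln\epsilon|)$ Newton steps. For well separated quasi-stationary binaries we proved that the solution exists and that these bounds hold uniformly in the radius ratio. For equal orbiting black holes in this regime, the double-domain expansion converges at most algebraically.

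The scheme has not been implemented, and the constants have not been evaluated. We therefore make no claim about its speed at practical resolutions, and we do not know whether Theorems 2 and 3 reach the separation of ten radii used in [3]. At such separations Theorem 1 applies whenever a regular solution exists. We have also treated $\Omega$ as a parameter and have not proved that the ADM and Komar masses agree for some value of it. An implementation, explicit constants and non-flat conformal metrics are the natural next steps.
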